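\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cX}{{\mathcal X}}
\DeclareMathOperator{\dv}{div}

\theoremstyle{definition}
\newtheorem{Defi}{Definition}
\newtheorem{Rem}[Defi]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Defi]{Proposition}
\newtheorem{Lem}[Defi]{Lemma}
\newtheorem{Cor}[Defi]{Corollary}
\newtheorem{Thm}[Defi]{Theorem}

\title[Maximally irregular fibrations in genus~4]{A characterization of Pirola's counterexamples to Xiao's conjecture in genus~4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study non-isotrivial families of genus four curves whose Jacobians have a three-dimensional fixed part. We prove that such a family is one of Pirola's families of cyclic triple covers of elliptic curves as soon as its general member has a vanishing theta-null, or has a non-trivial automorphism other than a bielliptic involution. Nothing is assumed about the fixed part. The proof shows that a plane equation of the curves must satisfy a quadratic evolution equation, which can be analyzed by hand.
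\end{abstract}

\maketitle

\section*{Introduction}
Let $f:S\to B$ be a non-isotrivial fibration of genus~$g$ on a smooth complex projective surface. Its relative irregularity $q_f=q(S)-g(B)$ is the dimension of the fixed part of the Jacobians of the fibers, and is at most $g-1$. Which fibrations attain this maximum? For $g\le 3$ there are many, since the general abelian variety of dimension~$g$ is a Jacobian; see \cite{xiao2} for $g=2$ and \cite{moeller} for $g=3$. For $g\ge 4$ any example violates the inequality $q_f\le (g+1)/2$, which Xiao proved for $B=\PP^1$ \cite{xiaopencil} and conjectured in general.

Pirola \cite{pirola} found such examples in genus~4. The cyclic triple covers of elliptic curves with three branch points depend on three moduli, and their Prym varieties only on two. We say that $f$ is {\em of Pirola type} if, after a finite base change and over a dense open subset of the base, it is a family of such covers with constant Prym variety. To our knowledge no other genus~4 fibration with $q_f=3$ has been found. We prove the following uniqueness statement.

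\begin{Thm}\label{thm:main}
For a non-isotrivial fibration $f$ of genus~$4$ with $q_f=3$ the following are equivalent:
\begin{itemize}
\item[(i)] the general fiber has a vanishing theta-null;
\item[(ii)] the general fiber has an automorphism that is neither the identity nor a bielliptic involution;
\item[(iii)] $f$ is of Pirola type.
\end{itemize}
\end{Thm}

This settles the classification on the theta-null divisor of the moduli space of genus~4 curves, for every fixed part and for every degree of the map to the varying elliptic curve. It falls short of a classification on the whole moduli space: we do not exclude an example whose general fiber lies on a smooth quadric and has automorphism group trivial or generated by one bielliptic involution (see Remark~\ref{rem:open}).

The general bounds $q_f\le(5g+1)/6$ of Xiao \cite{xiaoslope} and $q_f\le g-c_f$ of Barja, Gonz\'alez-Alonso and Naranjo \cite{bgn}, where $c_f$ is the Clifford index, both allow $(g,q_f)=(4,3)$. Further counterexamples to Xiao's conjecture were constructed by Albano and Pirola \cite{ap}. The tangent vectors to our families are deformations of rank one, which are studied infinitesimally in \cite{bpz,cfp}. The classification results of \cite{fpp,fgs} concern complete families of Galois covers. In contrast, (i) involves no group, and in (ii) the group is not required to cut out the fixed part.

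Our proof is local on the base. It starts from wedge products of lifted differentials, the adjoint forms of Collino and Pirola \cite{cp}, and uses that the lifts can be taken closed, as in \cite{pt}. The new step is to turn this information into an explicit differential equation for the polynomial defining the curve.

\subsection*{Notation}
A {\em vanishing theta-null} on a curve of genus~4 is a theta characteristic with two independent sections. A non-hyperelliptic curve of genus~4 has one exactly if the quadric containing its canonical model is a cone.

We denote by $\cX\to\Delta$ a holomorphic family of smooth non-hyperelliptic curves $X_t$ of genus~4 over a disc with coordinate~$t$, with nowhere vanishing Kodaira--Spencer class~$\xi_t$. We always assume that there are three relative holomorphic one-forms, independent on each fiber, whose periods do not depend on~$t$. They span a subbundle $W$ of the Hodge bundle. We write $Q_t$ for the quadric containing the canonical model of~$X_t$.

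We freely replace $\Delta$ by any smaller disc. All polynomials in $x,y$ have coefficients holomorphic in~$t$, and $\langle\,\cdot\,\rangle$ denotes the span over such coefficients. A dot denotes $\partial/\partial t$.

\medskip
In Section~1 we derive the evolution equation. In Section~2 we apply it when $Q_t$ is a cone. In Section~3 we treat curves with automorphisms on a smooth quadric, and deduce the theorem and two corollaries.

\section{An evolution equation for curves with three differentials of constant periods}

We begin with two standard facts.

\begin{Lem}\label{lem:lift}
Every section of $W$ lifts to a holomorphic one-form on $\cX$. The exterior derivative of any such lift is $dt\wedge\psi$ for some section $\psi$ of~$W$.
\end{Lem}
\begin{proof}
Integrate a form with constant periods along the fibers, starting from a section of $\cX\to\Delta$. The branches of the resulting function differ by constants, so its differential is a closed lift. Since the fibers are compact, any lift of any section of $W$ is a combination of $dt$ and of three such closed forms, with coefficients depending only on~$t$.
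\end{proof}

\begin{Lem}
The point $v_t\in\PP^3$ at which all forms in $W_t$ vanish lies on~$Q_t$.
\end{Lem}
\begin{proof}
The derivative of the period map is the symmetric form $(\psi,\psi')\mapsto\xi_t(\psi\psi')$ on $H^0(K_{X_t})$. It is non-zero by Noether's theorem, and has $W_t$ in its kernel. Hence it is the square of a linear form representing~$v_t$. It factors through $H^0(2K_{X_t})$, and therefore annihilates the equation of~$Q_t$.
\end{proof}

After shrinking $\Delta$ the rank of $Q_t$ is constant. In both cases $X_t$ is birational to a smooth irreducible affine plane curve $F(x,y)=0$, on which $\omega=dx/F_y$ has no zeros, and $H^0(K_{X_t})=L\,\omega$ for a space $L$ of polynomials.
\begin{itemize}
\item If $Q_t$ is a cone, we give $x$ and $y$ the weights $1$ and~$2$. Then $F$ has weight~6, is monic of degree~3 in~$y$, and $L=\langle 1,x,y,x^2\rangle$. The rulings are the fibers of~$x$, and the forms vanishing at the vertex are $\langle1,x,x^2\rangle\,\omega$.
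\item If $Q_t\cong\PP^1\times\PP^1$, then $F$ has bidegree $(3,3)$ and $L=\langle1,x,y,xy\rangle$.
\end{itemize}
We call a polynomial {\em small} if it has weight at most~5 in the first case, and bidegree at most $(2,2)$ in the second. A small polynomial vanishing on $X_t$ is zero.

Suppose that $\omega$ is a section of $W$, and let $\alpha$ be a lift. A lift of another section $h\omega$ of $W$ can be written as $h\alpha+g\,dt$ with $g$ meromorphic. The wedge product of two lifts is a holomorphic two-form on~$\cX$, and thus lies in $L\,\alpha\wedge dt$. For two lifts $h_i\alpha+g_i\,dt$ this gives
\begin{equation}\label{eq:wedge}
g_1,\quad g_2,\quad h_1g_2-h_2g_1\ \in\ L .
\end{equation}
On the affine part of $\cX$ the forms $dt$ and $\alpha$ are a frame. We let $\partial, D$ be the dual frame. Thus $\partial t=1$ and $\alpha(\partial)=0$, while $D=F_y\partial_x-F_x\partial_y$ is tangent to the fibers. By Lemma~\ref{lem:lift},
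\begin{equation}\label{eq:closed}
d\alpha=\ell_0\,dt\wedge\alpha,\qquad \partial h_i+h_i\ell_0-Dg_i=\ell_i\quad(i=1,2),
\end{equation}
where $\ell_0\omega,\ell_1\omega,\ell_2\omega$ are sections of~$W$.

\begin{Lem}
If $Q_t$ is a cone, then $v_t$ is not its vertex for general~$t$.
\end{Lem}
\begin{proof}
Otherwise $W=\langle1,x,x^2\rangle\,\omega$. Choose $x$ so that $\infty$ is not a branch value, and take $h_1=x$, $h_2=x^2$. Comparing monomials in~\eqref{eq:wedge} gives $g_1=c+\gamma x$ and $g_2=c'+\mu x+\gamma x^2$. After adding multiples of $dt$ to the three lifts we have $g_1=0$ and $g_2=\mu x$. Now~\eqref{eq:closed} reads
$$\partial x+x\ell_0=\ell_1,\qquad 2x\,\partial x+x^2\ell_0-\mu F_y=\ell_2,$$
where the $\ell_i$ are polynomials in $x$ of degree at most two. So $\partial x$ is a polynomial in~$x$. Since $F_y$ is not a function of $x$ alone on~$X_t$, we get $\mu=0$. Then $x\,\partial x=\ell_2-x\ell_1$, so $\partial x$ has degree at most two.

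The local flow of $\partial$, which is defined near all ramification points of~$x$, therefore covers a family of M\"obius transformations. Hence the branch loci of the triple covers $x:X_t\to\PP^1$ are projectively equivalent, and the family is isotrivial. This contradicts $\xi_t\ne0$.
\end{proof}

We can thus choose the coordinates so that
\begin{equation}\label{eq:W}
W=\langle1,x,y\rangle\,\omega .
\end{equation}
On the cone we put $v_t$ on the ruling $x=\infty$ and add a suitable multiple of $x^2$ to~$y$. On the smooth quadric we put $v_t$ at $(\infty,\infty)$. We set
$$
H(F)=\begin{cases}F_y^2-FF_{yy}&\text{if $Q_t$ is a cone,}\\ F_xF_y-FF_{xy}&\text{if $Q_t$ is smooth.}\end{cases}
$$

\begin{Prop}\label{prop:flow}
In any coordinates satisfying~\eqref{eq:W}, and for a suitable choice of the parameter~$t$, we have
\begin{equation}\label{eq:flow}
\dot F=H(F)+\ell\cdot(xF_x+yF_y-4F)+m_1F_x+m_2F_y+kF
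\end{equation}
with $\ell\in\langle x,y\rangle$, with $m_1,m_2\in\langle1,x,y\rangle$, and with $k$ a function of~$t$. If $Q_t$ is smooth, then moreover $v_t\notin X_t$.
\end{Prop}
\begin{proof}
Take $h_1=x$ and $h_2=y$. Put $z=x$ on the cone and $z=y$ on the smooth quadric. The polynomial $xg_2-yg_1$ is small, so we may compare monomials in~\eqref{eq:wedge}. In both cases we find
$$g_1=c+\gamma x,\qquad g_2=c'+\gamma y+\mu z .$$
After adding multiples of $dt$, the three lifts are therefore
\begin{equation}\label{eq:lifts}
\alpha,\qquad x\alpha,\qquad y\alpha+\mu z\,dt .
\end{equation}
By~\eqref{eq:closed}, $\partial$ is the restriction to the surface $F=0$ of the vector field
$$V=\partial_t+(\ell_1-x\ell_0)\,\partial_x+(\ell_2-y\ell_0+\mu Dz)\,\partial_y$$
on $\Delta\times\CC^2$, where $\ell_i\in\langle1,x,y\rangle$, and where $Dx=F_y$ and $Dy=-F_x$.

If $\mu$ vanishes identically, then $V-\partial_t$ is an infinitesimal projective transformation of the plane. The plane curves $F=0$ are then projectively equivalent, contradicting $\xi_t\ne0$. So we may assume that $\mu$ has no zeros.

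Since $V$ is tangent to $F=0$, we have $VF=MF$ for a polynomial~$M$. It is small, because $VF$ has weight at most~8, respectively bidegree at most $(5,5)$. To determine $M$ we compute the Lie derivative of $dt\wedge\alpha$ along $\partial$ in two ways. By Cartan's formula it equals $d\alpha=\ell_0\,dt\wedge\alpha$. On the other hand, $dt\wedge\alpha$ is up to sign the residue of $dt\wedge dx\wedge dy/F$, so the Lie derivative equals $(\dv V-M)\,dt\wedge\alpha$. Thus $M=\dv V-\ell_0$ on the surface, and hence identically, both sides being small. If $\ell$ is the linear part of~$\ell_0$, this says
$$M=\mu\,(Dz)_y-4\ell+k$$
for a function $k$ of~$t$. The identity $VF=MF$ now becomes
$$\dot F=\mu\bigl(F\,(Dz)_y-F_y\,Dz\bigr)+\ell\cdot(xF_x+yF_y-4F)+m_1F_x+m_2F_y+kF$$
with $m_1,m_2\in\langle1,x,y\rangle$. The first term is $-\mu H(F)$ on the cone and $\mu H(F)$ on the smooth quadric. A change of the parameter gives~\eqref{eq:flow}.

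Finally, let $Q_t$ be smooth and suppose that $v_t\in X_t$. Both $x$ and $y$ have a pole at this point of~$X_t$, while $x\alpha$ and $y(\alpha+\mu\,dt)$ are holomorphic by~\eqref{eq:lifts}. So $\alpha$ and $\alpha+\mu\,dt$ both vanish there as sections of $\Omega^1_{\cX}$, contradicting $\mu(t)\neq0$.
\end{proof}

\section{Curves on a quadric cone}

On the cone, equation~\eqref{eq:flow} produces an automorphism of order three.

\begin{Prop}\label{prop:cone}
If $Q_t$ is a cone, then in suitable coordinates satisfying~\eqref{eq:W} the curve $X_t$ is given by
$$y^3+(a_3x^3+a_0)\,y+b_6x^6+b_3x^3+b_0=0 .$$
For $\rho=e^{2\pi i/3}$, the quotient by $(x,y)\mapsto(\rho x,y)$ has genus one, and $W_t$ is the sum of the non-trivial eigenspaces of this automorphism.
\end{Prop}
\begin{proof}
Let $y^3+px^2y^2+qx^4y+rx^6$ be the part of $F$ of weight~6, and let $\ell=c_1x+c_2y$. Since $\dot F$ has weight at most~6, the part of weight~8 of the right hand side of~\eqref{eq:flow} vanishes. At $x=1$ this means
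$$3y^4+4py^3+2p^2y^2+(2pq-6r)y+q^2-2pr+c_2\,(-y^4+qy^2+2ry)=0 .$$
Hence $c_2=3$ and $p=q=0$. The coefficient of $y^2$ in $F$ thus has degree at most one in~$x$, and we can remove it by a shift of $y$ that preserves~\eqref{eq:W}. We obtain
$$F=y^3+ay+b,\qquad a=\sum_{i=0}^3a_ix^i,\qquad b=\sum_{i=0}^6b_ix^i .$$

We apply Proposition~\ref{prop:flow} in these coordinates. With a prime denoting $\partial/\partial x$, we have
\begin{align*}
H(F)&=3y^4-6by+a^2,\\
xF_x+yF_y-4F&=-y^3+(xa'-3a)\,y+xb'-4b .
\end{align*}
Write $m_1=\beta y+\lambda$ and $m_2=\gamma y+m$, where $\lambda$ and $m$ are polynomials in $x$ of degree at most one. The coefficients of $y^4$ and $y^3$ in~\eqref{eq:flow} give $c_2=3$, $c_1=0$ and $k=-3\gamma$. Those of $y^2$, $y$ and $1$ give
\begin{align}
3m&=9a-(3x+\beta)\,a',\label{eq:m}\\
\dot a&=(3x+\beta)\,b'-18b+\lambda a'-2\gamma a,\label{eq:a}\\
\dot b&=a^2+ma+\lambda b'-3\gamma b.\label{eq:b}
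\end{align}
Taking $x+\beta/3$ as the new coordinate preserves the form of this system and makes $\beta=0$. We write $\lambda=\lambda_1x+\lambda_0$ and compare powers of~$x$. Each coefficient shown to vanish does so for all~$t$, so that its derivative vanishes too.

By~\eqref{eq:m} we have $m=a_2x^2+2a_1x+3a_0$, and therefore $a_2=0$. The coefficients of $x^5$ and $x^4$ in~\eqref{eq:a} give $b_5=b_4=0$. It follows that $b_6\ne0$, since otherwise $X_t$ would be singular at the point $1/x=y/x^2=0$. We now obtain successively
$$
\begin{array}{lll}
\text{from $x^5$ in \eqref{eq:b}:}&\quad 0=6\lambda_0b_6,&\quad\text{so }\lambda_0=0;\\[2pt]
\text{from $x^2$ in \eqref{eq:a}:}&\quad 0=-12\,b_2,&\quad\text{so }b_2=0;\\[2pt]
\text{from $x^2$ in \eqref{eq:b}:}&\quad 0=3a_1^2,&\quad\text{so }a_1=0;\\[2pt]
\text{from $x$ in \eqref{eq:a}:}&\quad 0=-15\,b_1,&\quad\text{so }b_1=0.
\end{array}
$$
This is the asserted equation. The automorphism multiplies $\omega$, $x\omega$, $y\omega$ and $x^2\omega$ by $\rho$, $\rho^2$, $\rho$ and $1$, which proves the last statement.
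\end{proof}

\begin{Rem}
Rescaling $x$ and $y$ and changing $t$, we can also achieve $\lambda_1=\gamma=0$. What is left of~\eqref{eq:a} and~\eqref{eq:b} is the system
$$\dot a_3=-9b_3,\quad \dot a_0=-18b_0,\quad \dot b_6=a_3^2,\quad \dot b_3=5a_0a_3,\quad \dot b_0=4a_0^2 .$$
\end{Rem}

\section{Curves with automorphisms on a smooth quadric}

On the smooth quadric we prove the following non-existence statement.

\begin{Prop}\label{prop:smooth}
If $Q_t$ is smooth, then no non-trivial automorphism of $\cX$ over $\Delta$ preserves each of the two rulings of~$Q_t$.
\end{Prop}

Granting this, we can prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (iii) implies (ii). To see that it implies~(i), let $R$ be the sum of the three ramification points of a cyclic triple cover of an elliptic curve, so that $K\sim2R$. The three local monodromies sum to zero modulo~3, and hence are equal. Therefore all eigenforms of the deck transformation, except those for one non-trivial eigenvalue, vanish on~$R$. The non-trivial eigenspaces have dimensions $1$ and~$2$, so $h^0(R)=h^0(K-R)\ge2$.

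Now assume (i) or (ii). The general fiber is not hyperelliptic, since hyperelliptic fibrations satisfy $q_f\le(g+1)/2$ unless they are isotrivial \cite{cai}. Holomorphic one-forms on $S$ are closed, and restrict to a three-dimensional space on each smooth fiber. Over a general small disc in $B$ we thus obtain a family $\cX\to\Delta$ as above, and we may assume that all automorphisms of the fibers extend to it.

Suppose that $Q_t$ is smooth, so that (ii) holds. By Proposition~\ref{prop:smooth}, a non-trivial automorphism exchanges the rulings and has trivial square. Such an involution of $Q_t$ fixes a plane section pointwise. It therefore has six fixed points on $X_t$ and is bielliptic, contradicting~(ii).

So $Q_t$ is a cone. By Proposition~\ref{prop:cone}, the curves $X_t$ are cyclic triple covers of elliptic curves, with three branch points by the Hurwitz formula. The differentials of the Prym variety are those in~$W_t$. They have constant periods, so the Prym variety is constant over~$\Delta$. The relative automorphism scheme of the smooth part of $f$ is finite over the base, so the deck transformation is defined over a finite cover of a dense open subset of~$B$. The Prym variety remains constant there by analytic continuation.
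\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Since $v_t\notin X_t$, we can scale $F$ so that $x^3y^3$ has coefficient one, and translate $x$ and $y$ so that $x^3y^2$ and $x^2y^3$ do not occur. Let $\sigma\ne1$ be an automorphism preserving both rulings. It preserves~$\xi_t$, and hence the derivative of the period map. So it fixes $v_t$ and acts by $\pm1$ on $H^0(K_{X_t})/W_t$. By our normalization,
$$\sigma(x,y)=(\zeta x,\zeta'y),\qquad F\circ\sigma=(\zeta\zeta')^3F$$
for roots of unity $\zeta,\zeta'$. The form $xy\,\omega$ is multiplied by $(\zeta\zeta')^{-1}$, so $\zeta\zeta'=\pm1$.

If $\zeta\zeta'=-1$, then $F(0,0)=0$. As the curve is smooth, $F$ contains a linear monomial, say~$x$. Then $(\zeta,\zeta')=(-1,1)$, so $F$ is odd in $x$ and hence reducible, which is impossible.

Thus $\zeta'=\zeta^{-1}$. If $n\geq2$ is the order of~$\sigma$, then $F$ only contains monomials $x^iy^j$ with $i\equiv j \bmod n$. For $n\ge4$ it would be a cubic in $xy$, hence reducible. So $n$ is $2$ or~$3$. As $F$ has no linear terms, smoothness implies that its constant term $e$ is non-zero.

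We take the $\sigma$-invariant part of~\eqref{eq:flow}, and remove the terms $xF_x$ and $yF_y$ by rescaling $x$ and $y$ by functions of~$t$. After normalizing $F$ again and changing the parameter, the equation becomes
\begin{equation}\label{eq:sym}
\dot F=H(F)+p\,yF_x+q\,xF_y+kF,
\end{equation}
with $p=q=0$ if $n=3$. For $F=\sum a_{ij}x^iy^j$ we have
$$H(F)=-\sum (i-i')(j-j')\,a_{ij}a_{i'j'}\,x^{i+i'-1}y^{j+j'-1},$$
the sum being over unordered pairs of monomials. The coefficient of $x^4y^4$ in~\eqref{eq:sym} shows that $a_{22}=0$.

\smallskip
{\em The case $n=3$.} Here $F=x^3y^3+b_1x^3+b_2y^3+c\,xy+e$, and
$$H(F)=-4c\,x^3y^3+9(b_1b_2-e)\,x^2y^2+2c\,(b_1x^3+b_2y^3)-ce .$$
So $k=4c$ and $e=b_1b_2$, while $\dot b_i=6cb_i$ and $\dot e=3ce$. Differentiating $e=b_1b_2$ gives $3ce=12ce$, so $c=0$. But then $F=(x^3+b_2)(y^3+b_1)$ is reducible.

\smallskip
{\em The case $n=2$.} Here
$$F=x^3y^3+a_1x^3y+a_2xy^3+b_1x^2+b_2y^2+c\,xy+e .$$
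The coefficients of $x^4y^2$ and $x^2y^4$ in~\eqref{eq:sym} give $q=b_1$ and $p=b_2$. Put $P=a_1a_2$ and $T=a_1b_2+a_2b_1$. The coefficients of $x^3y^3$ and $x^2y^2$ give
$$k=4c-4P,\qquad 2T=3e,$$
and the remaining ones give
\begin{align*}
\dot a_i&=ka_i,& \dot b_i&=(k+2c)\,b_i-3a_ie,\\
\dot c&=kc+8b_1b_2,& \dot e&=(k-c)\,e .
\end{align*}
It follows that
$$\dot T=(2k+2c)T-6Pe=(2k+2c-4P)\,T .$$
Since $2T=3e\neq0$, comparison with $\dot e$ yields $k+3c=4P$. Hence $8P=7c$ and $k=c/2$. Now $\dot P=2kP$ implies $\dot c=c^2$, and so $16\,b_1b_2=c^2$. Differentiating this relation gives
$$2c^3=16\bigl((2k+4c)\,b_1b_2-3eT\bigr)=5c^3-72e^2 .$$
Thus $c^3=24e^2\ne0$. The logarithmic derivatives of the two sides are $3c$ and $2(k-c)=-c$. This forces $c=0$, a contradiction.
\end{proof}

We record two consequences of the theorem. The first concerns curves on a fixed abelian threefold.

\begin{Cor}
Let $A$ be an abelian threefold such that $\QQ(\sqrt{-3})$ has no unital embedding in $\operatorname{End}(A)\otimes\QQ$. Consider an irreducible algebraic family of curves in $A$ whose general member generates $A$ and has a normalization of genus~$4$ with a vanishing theta-null. Then the general members are translates of each other.
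\end{Cor}
\begin{proof}
We may assume that the base is a curve. After a base change the normalizations form a fibration with $q_f\ge3$. If it is not isotrivial, then $q_f=3$ and the fibration is of Pirola type. In that case $A$ is isogenous to the Prym variety, on which $\QQ(\sqrt{-3})$ acts. So the fibration is isotrivial, and a map from a fixed curve to $A$ only deforms by translation.
\end{proof}

The fibers of Pirola's Prym map give Kuga curves, that is, totally geodesic algebraic curves in the moduli space $\cA_4$ of principally polarized abelian fourfolds \cite{fpp,gm}. On the theta-null divisor there are no others of this kind.

\begin{Cor}
A Kuga curve in $\cA_4$ with three-dimensional isotrivial part, whose general point is the Jacobian of a smooth curve with a vanishing theta-null, is the closure of the image of a component of a fiber of Pirola's Prym map.
\end{Cor}
\begin{proof}
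A finite cover of the Kuga curve carries a non-isotrivial genus~4 fibration with $q_f=3$ that satisfies condition~(i) of Theorem~\ref{thm:main}.
\end{proof}

\begin{Rem}\label{rem:open}
Proposition~\ref{prop:flow} assumes no automorphisms. Any further genus~4 counterexample to Xiao's conjecture would thus give a solution of~\eqref{eq:flow}, with $H(F)=F_xF_y-FF_{xy}$, by smooth curves of bidegree $(3,3)$. We have not been able to carry out the elimination in this generality, and we do not know whether such a solution exists.
\end{Rem}

\begin{thebibliography}{BGN18}

\bibitem[AP16]{ap} A.~Albano, G.~P.~Pirola, {\em Dihedral monodromy and Xiao fibrations}, Ann. Mat. Pura Appl. {\bf 195} (2016).

\bibitem[BGN18]{bgn} M.~A.~Barja, V.~Gonz\'alez-Alonso, J.~C.~Naranjo, {\em Xiao's conjecture for general fibred surfaces}, J. Reine Angew. Math. {\bf 739} (2018).

\bibitem[BPZ21]{bpz} V.~Beorchia, G.~P.~Pirola, F.~Zucconi, {\em Trigonal deformations of rank one and Jacobians}, Int. Math. Res. Not. (2021).

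\bibitem[Cai98]{cai} J.-X.~Cai, {\em Irregularity of certain algebraic fiber spaces}, Manuscripta Math. {\bf 95} (1998).

\bibitem[CP95]{cp} A.~Collino, G.~P.~Pirola, {\em The Griffiths infinitesimal invariant for a curve in its Jacobian}, Duke Math. J. {\bf 78} (1995).

\bibitem[CFP24]{cfp} E.~Colombo, P.~Frediani, G.~P.~Pirola, {\em Asymptotic directions in the moduli space of curves}, preprint (2024).

\bibitem[FGS21]{fgs} P.~Frediani, A.~Ghigi, I.~Spelta, {\em Infinitely many Shimura varieties in the Jacobian locus for $g\le4$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. {\bf 22} (2021).

\bibitem[FPP16]{fpp} P.~Frediani, M.~Penegini, P.~Porru, {\em Shimura varieties in the Torelli locus via Galois coverings of elliptic curves}, Geom. Dedicata {\bf 181} (2016).

\bibitem[GM18]{gm} S.~Grushevsky, M.~M\"oller, {\em Explicit formulas for infinitely many Shimura curves in genus~4}, Asian J. Math. {\bf 22} (2018).

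\bibitem[M\"ol05]{moeller} M.~M\"oller, {\em Maximally irregularly fibred surfaces of general type}, Manuscripta Math. {\bf 116} (2005).

\bibitem[Pir92]{pirola} G.~P.~Pirola, {\em On a conjecture of Xiao}, J. Reine Angew. Math. {\bf 431} (1992).

\bibitem[PT20]{pt} G.~P.~Pirola, S.~Torelli, {\em Massey products and Fujita decompositions on fibrations of curves}, Collect. Math. {\bf 71} (2020).

\bibitem[Xia85]{xiao2} G.~Xiao, {\em Surfaces fibr\'ees en courbes de genre deux}, Lecture Notes in Math. {\bf 1137}, Springer (1985).

\bibitem[Xia87a]{xiaoslope} G.~Xiao, {\em Fibered algebraic surfaces with low slope}, Math. Ann. {\bf 276} (1987).

\bibitem[Xia87b]{xiaopencil} G.~Xiao, {\em Irregularity of surfaces with a linear pencil}, Duke Math. J. {\bf 55} (1987).

\end{thebibliography}

\end{document}
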